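\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\B}{\mathbf B^n}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{A sharp gap theorem for Fridman's invariant on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article shows that Fridman's invariant $h_D$ detects strong pseudoconvexity on arbitrary bounded domains in $\C^n$. There is an absolute constant $c>0$ such that at a $C^{2,\alpha}$-smooth boundary point either the Levi form is positive definite and $h_D \to 0$, or the upper limit of $\exp(-2/h_D)$ is at least $c\alpha$. The dependence on $\alpha$ is optimal, and no convexity, pseudoconvexity or finite type is assumed. At $C^2$-smooth points a Dini condition along the normal suffices. Applications include Zimmer's gap theorem for the squeezing function without convexity, and an answer to a question of Forn{\ae}ss and Wold: a bounded $C^2$-smooth domain biholomorphic to the ball is strongly pseudoconvex.
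\end{abstract}

\maketitle

\section{Introduction}

\no Let $D \subset \C^n$, $n \ge 2$, be a bounded domain and let $B_D(z,r)$ be the Kobayashi ball of radius $r$ around $z \in D$. Fridman's invariant $h_D(z) = h_D(z, \B)$, introduced in \cite{F}, is the infimum of $1/r$ over those $r$ for which $B_D(z,r)$ is covered by the image of a biholomorphic imbedding $\B \to D$. It is convenient to measure it on the scale
\[
\ep_D(z) = \exp\big(-2/h_D(z)\big) \in [0,1).
\]
The squeezing function $s_D(z)$ is the supremum of those $s$ for which there is an imbedding $f : D \to \B$ with $f(z)=0$ and $f(D) \supset s\B$. It satisfies $s_D \le \tanh(1/h_D)$ by proposition 1 of \cite{NV}, and hence
\begin{equation}\label{sq}
\ep_D \le 1 - s_D .
\end{equation}

Mittal and Verma (theorem 1.1 of \cite{MV}) used scaling to find the boundary behaviour of $h_D$ on three classes of domains. On $C^2$-smooth strongly pseudoconvex domains it tends to zero. On pseudoconvex domains of finite type in $\C^2$, and on convex domains of finite type, it tends to the invariant of a model domain. The converse problem of recognizing strong pseudoconvexity from $h_D$ or $s_D$ was treated at finite type points in $\C^2$ in \cite{JK}, and at $h$-extendible points in \cite{N} and \cite{MV2}; the last paper also covers $h_D$ on smooth convex domains. Zimmer (\cite{Z1}, \cite{Z2}) found a gap: a bounded \emph{convex} $C^{2,\alpha}$-smooth domain with $s_D \ge 1 - \epsilon(n,\alpha)$ off a compact set is strongly pseudoconvex. Forn{\ae}ss and Wold \cite{FW} showed that for $C^2$-smooth convex domains even $s_D \to 1$ is insufficient. Most recently, Qin \cite{Q} proved that a $C^{2,\alpha}$-smooth boundary point of a bounded \emph{pseudoconvex} domain is strongly pseudoconvex if $s_D \to 1$ along the normal. As is pointed out in \cite{Q}, that theorem gives no gap and does not address problem 4.5 of \cite{FW} on $C^2$-smooth images of the ball.

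\medskip

The first aim here is to obtain the gap on every bounded domain, with the correct order of magnitude. Given $p^0 \in \pa D$ with inner unit normal $\nu$, write $p_t = p^0 + t\nu$ for small $t>0$.

\begin{thm}\label{A}
There is an absolute constant $c>0$ with the following property. Let $D \subset \C^n$ be a bounded domain whose boundary is $C^{2,\alpha}$-smooth near $p^0$, where $0<\alpha\le 1$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\pa D$ is strongly pseudoconvex at $p^0$,
\item[(ii)] $h_D(z) \to 0$ as $z \to p^0$,
\item[(iii)] $h_D(p_t) \to 0$ as $t \to 0$,
\item[(iv)] $\limsup_{z \to p^0} \ep_D(z) < c\alpha$.
\end{enumerate}
If $\pa D$ contains no nonconstant analytic disc through $p^0$, they are also equivalent to
\begin{enumerate}
\item[(v)] $\limsup_{t \to 0} \ep_D(p_t) < c\alpha$.
\end{enumerate}
\end{thm}

\no The implication (i) $\Rightarrow$ (ii) is the local form of theorem 1.1(i) of \cite{MV} (proposition 4 of \cite{NV}). What is new is that each of (iii), (iv) and (v) implies (i). The constant $c$ is independent of $n$. No effort is made to optimize it, but for every $n$ and $\alpha$ the theorem fails with $c = 1/8$. Thus the infimum of $\limsup_{z \to p^0} h_D(z)$, over all $C^{2,\alpha}$-smooth points that are not strongly pseudoconvex, is
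\[
\frac{2}{\log (1/\alpha) + O(1)}
\]
uniformly in the dimension. The hypothesis on discs preceding (v) cannot be dropped. Both examples are in section 7. The second result concerns the endpoint $\alpha = 0$.

\begin{thm}\label{B}
Let $D \subset \C^n$ be a bounded domain whose boundary is $C^2$-smooth near $p^0$. If
\[
\int_0^{t_0} \ep_D(p_t) \, \frac{dt}{t} < \infty
\]
for some $t_0>0$, then $\pa D$ is strongly pseudoconvex at $p^0$. In particular, if $D$ is biholomorphic to $\B$, then every $C^2$-smooth boundary point of $D$ is strongly pseudoconvex.
\end{thm}

\no This answers problem 4.5 of \cite{FW}. Carath\'eodory balls contain Kobayashi balls of the same radius, so the sufficient conditions in both theorems remain sufficient if $h_D$ is defined with the Carath\'eodory distance.

\medskip

No scaling procedure is available in this generality, and we do not identify the limits of $h_D$ with invariants of model domains. Instead we show that the Kobayashi metric grows almost like $t^{-1/2}$ along the normal, in every direction. The use of this exponent to detect strong pseudoconvexity follows \cite{Z2}. Section 4 shares with \cite{Q} the ideas of excluding boundary discs first, of reading normal translations in ball charts, and of selecting scales by a polynomial bound on a Jacobian. The argument in \cite{Q} rests on the Bergman kernel and a limiting semigroup. Here the main tool is a quantitative continuity principle (lemma \ref{cont}), which replaces pseudoconvexity. It lets us carry a lower bound for the boundary distance from one chart to the next, with a loss that is linear in $\ep_D$ and free of the dimension.

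\section{Notation and Terminology}

\no The unit disc is $\Delta$, and $B(z,r)$ is a Euclidean ball. The Kobayashi distance and infinitesimal metric are $d_D$ and $F^K_D$, with $d_\Delta(0,\la) = \tanh^{-1}|\la|$. The letter $C$ denotes absolute constants which may change from line to line. Constants implied by $O(1)$ and $\gtrsim$ may depend on $D$, $p^0$ and other fixed data. The triangle inequality gives
\begin{equation}\label{lip}
\ep_D(z) \le e^{2 d_D(z,z')} \ep_D(z').
\end{equation}

In sections 2--6, $\pa D$ is at least $C^1$-smooth near $p^0$. We may assume that $p^0=0$, that $\nu = ('0,1)$ and that $D$ has diameter at most one. Thus $|z-z'| \le d_D(z,z')$ and $|v| \le F^K_D(z,v)$. In a ball $B(0,10^4 r_0)$ the domain is given by $\delta>0$, where
\[
\delta(z) = \Re z_n - \varphi('z, \Im z_n), \qquad \varphi(0)=0, \quad \nabla\varphi(0)=0 .
\]
For $0<\ka\le 1/10$ let $r(\ka)$ be the largest $r \le r_0$ such that $|\nabla \varphi| \le \ka$ on the ball of radius $10^4 r$, and put $U_\ka = B(0,r(\ka))$. These sets increase with $\ka$, and $r(\ka) \gtrsim \ka$ if $\varphi$ is $C^2$-smooth. For $z, z+w\nu \in 10^4 U_\ka$,
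\begin{equation}\label{cone}
|\delta(z+w\nu) - \delta(z) - \Re w| \le \ka |\Im w| .
\end{equation}
Moreover, for $z \in D \cap 10^3 U_\ka$,
\begin{equation}\label{upper}
z + w\nu \in D \ \text{ if } |w| < (1-\ka)\delta(z), \qquad F^K_D(z,v) \le 2|v|/\delta(z).
\end{equation}
Write $\ep(t) = \ep_D(p_t)$. By (\ref{lip}) and (\ref{upper}),
\begin{equation}\label{doub}
\ep(s) \le 16\, \ep(t) \qquad \text{for } t/2 \le s \le 2t .
\end{equation}
Finally, the size of the discs centred on the normal is recorded by
\[
M(t,\vt) = \sup\big\{ |f(\la)| : f \in \mathcal O(\Delta,D), \ f(0)=p_t, \ |\la| \le 1-\vt \big\}.
\]

\section{Some estimates at points where Fridman's invariant is small}

\no Let $G : \B \to D$ be an imbedding with $G(0)=z$ and $G(\B) \supset B_D(z,R)$. Suppose that $x = G(\zeta)$ and $s = d_D(z,x)<R$. A disc in $D$ centred at $x$ maps $\tanh(R-s)\Delta$ into $G(\B)$, so that (compare \cite{KM})
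\begin{equation}\label{met}
\tanh(R-s)\, F^K_{\B}(\zeta, X) \le F^K_D\big(x, G'(\zeta)X\big) \le F^K_{\B}(\zeta,X).
\end{equation}
Integrating along almost shortest paths from $z$ to $x$ gives
\begin{equation}\label{dist}
s \le d_{\B}(0,\zeta) \le \int_0^s \coth(R-y)\,dy = \log \frac{\sinh R}{\sinh (R-s)} .
\end{equation}

By a \emph{$\ka$-chart at $z$} we mean an imbedding $G : (1-\ka/10)^{-1}\B \to D$ such that $G(0)=z$ and $G(\B) \supset B_D(z,R)$, where $\tanh R = 1-\ka$. Then $G(\B)$ is relatively compact in $D$, and $\tanh(R-s) \ge 1 - e^{2s}\ka$ in (\ref{met}). A holomorphic map of a unit ball into $D$ that sends $0$ to $z$ takes the concentric ball of radius $1-\ka$ into $G(\B)$.

A $\ka$-chart at $z$ exists whenever $20\,\ep_D(z)<\ka$. Indeed, $R+1 < 1/h_D(z)$ in this case, so some imbedding $G_0$ of $\B$ with $G_0(0)=z$ covers $B_D(z,R+1)$. By (\ref{dist}) the map $G(\zeta) = G_0(\tanh(R+1)\zeta)$ satisfies $G(\B) \supset B_D(z,R)$, and $\tanh(R+1) \le 1-\ka/10$.

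\medskip

Two charts will be compared by a stable form of Cartan's uniqueness theorem. Its proof uses a numerical radius estimate of the kind due to Harris \cite{H}.

\begin{lem}\label{cartan}
Let $T : (1-\eta)\B \to \B$ be holomorphic, with $T(0)=0$. Suppose that $T'(0)$ is Hermitian and $T'(0) \ge (1-\eta)I$. Then for $1-|\zeta| \ge 2\eta$,
\[
|T(\zeta)| \le |\zeta| + \eta, \qquad |T(\zeta) - \zeta| \le \frac{65\,\eta}{(1-|\zeta|)^2}.
\]
\end{lem}

\begin{proof}
The first bound follows from the Schwarz lemma. Let $\sum_{k \ge 1} S_k$ be the homogeneous expansion of $S(\zeta) = T((1-\eta)\zeta)$. The eigenvalues of $S_1$ lie in $[1-2\eta,1]$. For a unit vector $e$, the function $\langle S(\la e),e\rangle/\la = \sum b_k \la^k$ is bounded by one, so Wiener's inequality gives $|b_k| \le 1-|b_0|^2 \le 4\eta$ for $k \ge 1$. Hence $|\langle S_k(\zeta),\zeta\rangle| \le 4\eta|\zeta|^{k+1}$ for $k \ge 2$. Take $\zeta = e + e^{i\theta}v/k$ with $|v|=1$. The Fourier coefficient of $e^{-i\theta}$ in $\langle S_k(\zeta),\zeta\rangle$ is $\langle S_k(e),v\rangle/k$, and therefore
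\[
|S_k(e)| \le 4\eta k(1+1/k)^{k+1} \le 16 k\eta .
\]
Summing gives $|S(\zeta)-\zeta| \le 16\eta/(1-|\zeta|)^2$. Apply this at $\zeta/(1-\eta)$.
\end{proof}

\no Call a holomorphic disc $f : \Delta \to D \cap U_\ka$ \emph{$\ka$-admissible} if $20\,\ep_D(f(0)) < \ka$. The next lemma says that $\delta \circ f$ is then almost superharmonic.

\begin{lem}\label{cont}
There is an absolute constant $K$ with the following property. Let $f$ be $\ka$-admissible and $0<m \le 2\delta(f(0))$. Let $\Om \subset \Delta$ be open and let $g$ be holomorphic near $\ov\Om \cap \Delta$, with
\[
|g| \le 20, \qquad \Re g(\la) \le 20(1-|\la|) \qquad \text{on } \Om .
\]
If $\delta \circ f \ge m \Re g$ on $\pa\Om \cap \Delta$, then $\delta \circ f \ge m(\Re g - K\ka)$ on $\Om$.
\end{lem}

\begin{proof}
Put $K_0 = 8e^{1000}$, $K' = 20K_0+40$ and $K = K'+40$. As $\delta \circ f>0$, we may assume that $K'\ka \le 20$, and we need only consider points of $\Om_0 = \Om \cap \{|\la|<1-K_0\ka\}$. Let $\tilde g = m(g-K'\ka)$, so that $|\tilde g| \le 40m$. Fix $\la \in \pa\Om_0$ and set $\beta = K_0\ka/(1-|\la|) \in [2\ka,1]$. Either $\beta=1$ or $\la \in \pa\Om$, so at $\la$ we have
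\begin{equation}\label{slack}
\Re \tilde g + \ka|\tilde g| \le m(\Re g - 20K_0\ka) \le (1-\beta)\, m\Re g \le (1-\beta)\, \delta \circ f .
\end{equation}
For $s \in [0,1]$ write $-s\tilde g(\la) = w - x$, where $x = s\max\{0, \Re\tilde g(\la) + \ka|\tilde g(\la)|\}$. Then $\Re w \ge \ka|\Im w|$ and $|w| \le 240\,\delta(f(0))$. By (\ref{cone}), translation by $w\nu$, or by a fraction of it, does not decrease $\delta$ on $U_\ka$. Consider the points
\[
f(0), \qquad f(0)+w\nu, \qquad f(\la)+w\nu, \qquad f(\la) + (w-x)\nu .
\]
The Kobayashi distance between the first two is at most $480$ by (\ref{upper}). That between the middle two is at most $\frac12\log(2/(1-|\la|))$, because $f+w\nu$ is a disc in $D$. That between the last two is at most $\frac12 \log(4/\beta)$ by (\ref{upper}) and (\ref{slack}), since $(1-\beta)/(1-\ka) \le 1-\beta/2$. Hence
\[
d_D\big(f(0), f(\la) - s\tilde g(\la)\nu\big) \le 480 + \tfrac12 \log \frac{8}{K_0\ka} < \tanh^{-1}(1-\ka).
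\]

Let $G$ be a $\ka$-chart at $f(0)$ and let $f_s = f - s\tilde g\nu$. We have shown that the sets $f_s(\pa\Om_0)$, $0 \le s \le 1$, lie in a compact subset of $G(\B)$. The set of $s$ for which $f_s(\ov\Om_0) \subset G(\B)$ is open and contains $0$. It is closed by the maximum principle for $|G^{-1} \circ f_s|$. Thus $f_1(\Om_0) \subset D$, and (\ref{cone}) gives $\delta \circ f > \Re\tilde g - \ka|\tilde g| \ge m(\Re g - K\ka)$ on $\Om_0$.
\end{proof}

\begin{cor}\label{hopf}
If $f$ is $\ka$-admissible and $\delta \circ f \ge m>0$ on $\{|\la| \le 1/12\}$, then
\[
\delta(f(\la)) \ge \frac{m}{13}\big(1-|\la|^2 - K\ka\big) \qquad \text{for all } \la \in \Delta .
\]
\end{cor}

\begin{proof}
After a rotation the given point lies in $(1/12,1)$. Apply lemma \ref{cont} on $\{1/12<|\la|<1\}$ with $g = 1/\la - \la$ and with $m/13$ in place of $m$.
\end{proof}

\begin{cor}\label{half}
Identify $\Delta$ with $\{\Re \omega>0\}$ by $\omega = (1-\la)/(1+\la)$. Let $f$ be $\ka$-admissible, $m>0$ and $0<\eta \le 1/4$. If $\delta(f(\omega)) \ge m(\Re\omega - \eta/\Re\omega)$ for $|\omega|=1$, then
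\[
\delta(f(\omega)) \ge m\big((1-40\eta)\Re\omega - K\ka\big) \qquad \text{for } |\omega| \le 1/2 .
\]
\end{cor}

\begin{proof}
The hypothesis at $\omega=1$ gives $m \le 2\delta(f(1))$. On the half disc $\Om=\{|\omega|<1\}$ take
\[
g = \omega - 5\eta\, b(\omega), \qquad b(\omega) = \frac{1}{\omega - i(1+\sqrt\eta)} + \frac{1}{\omega + i(1+\sqrt\eta)} .
\]
Then $|g| \le 6$ and $\Re g \le \Re\omega \le 2(1-|\la|)$ on $\Om$. If $|\omega|=1$ and $x = \Re\omega$, then
\[
5\eta\,\Re b \ge \frac{5\eta x}{x^2 + (x+\sqrt\eta)^2} \ge \min\{x, \eta/x\},
\]
so $m\Re g \le \delta \circ f$ there. Apply lemma \ref{cont} and note that $\Re b \le 8\Re\omega$ for $|\omega| \le 1/2$.
\end{proof}

\section{Behaviour of analytic discs centred on the normal}

\no Put $\ka_0 = 1/(4K)$ and $\ep_0 = e^{-4}\ka_0/20$. No peak function is known to exist at $p^0$, and the following statement takes its place.

\begin{prop}\label{loc}
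Assume one of the following:
\begin{enumerate}
\item[(a)] $\ep(t) \to 0$ as $t \to 0$,
\item[(b)] $\limsup_{z \to p^0} \ep_D(z) < \ep_0$,
\item[(c)] $\limsup_{t \to 0}\ep(t)<\ep_0$ and $\pa D$ contains no nonconstant analytic disc through $p^0$.
\end{enumerate}
Then $M(t,\vt) \to 0$ as $t \to 0$ for each $\vt \in (0,1)$.
\end{prop}

\begin{proof}
Say that $z \in D \cap \frac12 U_{\ka_0}$ is \emph{regular} if $20\,\ep_D(z)<\ka_0$. Suppose that the assertion is false.

\medskip

\no \textbf{Step I:} There is a nonconstant analytic disc in $\pa D$ through $p^0$.

\medskip

\no By Montel's theorem there are discs $f_j$ in $D$ with $f_j(0) = p_{s_j}$, $s_j \to 0$, which converge to a nonconstant map $\gamma$. Restricting to a smaller disc and rescaling, we may assume that $\gamma$ is holomorphic near $\ov\Delta$, that $\gamma(\ov\Delta)$ is as close to $p^0$ as we wish, and that $f_j(\Delta) \subset B_D(p_{s_j},1)$. If some $x=\gamma(\la)$ were in $D$, then $B_D(x,2)$ would contain $p_{s_j}$ for all large $j$. By (\ref{lip}), $x$ would be regular, so that $B_D(x,2)$ would be relatively compact in $D$. This is absurd, and so $\gamma(\Delta) \subset \pa D$.

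This settles case (c). In cases (a) and (b) there is a neighbourhood $V$ of $p^0$ such that, for each $R$, all points of $V \cap B_D(p_t,R)$ are regular when $t$ is small. We may assume that $\gamma(\ov\Delta) \subset V$.

\medskip

\no \textbf{Step II:} There are $\rho>0$ and $t_j \to 0$ such that $\mu(z) = \inf\{\delta(x) : x \in B_D(z,\rho)\}$ satisfies
\begin{equation}\label{harnack}
\mu(p_{t_j}) \ge t_j/2, \qquad \mu(z') \ge \mu(z)/26>0 \ \text{ if $z$ is regular and } d_D(z,z')<\rho .
\end{equation}

\no Let $\rho_0 = r(\ka_0)/20$. Choose $\ka_0$-charts $G_t$ at $p_t$ and put $J(t) = |\det G_t'(0)|$. By (\ref{upper}) and (\ref{met}), $J(t) \ge (t/4)^n$. Hence $J(t_j/2) \ge 2^{-n-1}J(t_j)$ along some sequence $t_j \to 0$. The map $G_{t_j/2}(2\rho_0\zeta) + t_j\nu/2$ sends $\B$ into $D$ and $0$ to $p_{t_j}$. Therefore
\[
\zeta \mapsto G_{t_j}^{-1}\big(G_{t_j/2}(\rho_0\zeta) + t_j\nu/2\big)
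\]
is a self-map of $\B$ fixing $0$, whose Jacobian at $0$ is bounded below uniformly in $j$. By Cauchy's estimates and the inverse function theorem its image contains a fixed ball $r'\B$. Thus $\delta \ge t_j/2$ on $G_{t_j}(r'\B)$. By (\ref{dist}) the first inequality holds with $\rho = \min\{\rho_0, r'/2\}$.

Now let $G$ be a $\ka_0$-chart at a regular point $z$. Then $\mu(z)>0$. For each unit vector $e$, the disc $G(6\rho\la e)$ is $\ka_0$-admissible and $\delta \ge \mu(z)$ on it for $|\la| \le 1/12$. Corollary \ref{hopf} gives $\delta \ge \mu(z)/26$ on $G(3\rho\B) \supset B_D(z,2\rho)$, which proves the second inequality.

\medskip

\no \textbf{Step III:} We push $\gamma$ into $D$.

\medskip

\no There is a continuous function $\theta$ on $\Delta$, with $|\theta| \le 1/10$, such that
\[
\delta(\gamma(\la) + w\nu) = \Re\big(e^{-i\theta(\la)}w\big)/\cos\theta(\la) + o(|w|)
\]
uniformly in $\la$. Consider the domain $W = \{(\la,w) \in \Delta \times \C : \Re(e^{-i\theta(\la)}w)>0\}$ and the maps $\Phi_j(\la,w) = \gamma(\la) + t_jw\nu$. They send any given compact subset of $W$ into $V \cap D$ for large $j$, and $\Phi_j(0,1) = p_{t_j}$. By the distance decreasing property the image of such a set consists of regular points for large $j$. A bounded number of applications of (\ref{harnack}) then gives $\mu \circ \Phi_j \gtrsim t_j$ on it.

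Take a closed disc in $\Delta$ on which $\gamma' \ne 0$, and subtract from $\theta$ the harmonic function with the same boundary values on it. The difference has an extremum at an interior point $\la_0$. We treat a minimum; for a maximum, reflect the $w$-plane in the real axis in what follows. There is thus a harmonic function $H$ with $H(\la_0) = \theta(\la_0)$ and $0 \le \theta - H<\pi/2$ on a closed disc $\Delta'$ centred at $\la_0$. Let $\chi$ be holomorphic and zero-free with $\arg\chi = H$. Then $(\la,\chi(\la)w) \in W$ for all $\la \in \Delta'$ and all $w$ in the open first quadrant. Put
\[
z_j(w) = \gamma(\la_0) + t_j\chi(\la_0)w\nu, \qquad v_j(w) = \gamma'(\la_0) + t_j\chi'(\la_0)w\nu, \qquad w_0 = \tfrac12+2i .
\]
The vector $v_j(w)$ is the derivative at $\la_0$ of the disc $\la \mapsto \Phi_j(\la,\chi(\la)w)$, $\la \in \Delta'$. Consequently there is a constant $A$ such that, on each compact subset of the quadrant and for all large $j$,
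\begin{equation}\label{bounds}
\big|\log F^K_D(z_j,v_j)\big| \le A, \qquad \mu(z_j(w)) \le e^A t_j \Re w, \qquad \mu(z_j(w_0)) \ge e^{-A}t_j .
\end{equation}
The constant $A$ does not depend on the compact set.

\medskip

\no \textbf{Step IV:} The bounds (\ref{bounds}) violate a maximum principle.

\medskip

\no Cover $\frac12\ov{\B}$ by finitely many open sets of $d_{\B}$-diameter less than $\rho$. Then (\ref{harnack}) yields $\tau \in (0,1)$ with the following property: if $G$ is a chart, $\tau\log\mu$ oscillates by at most $1/100$ on any connected set of regular points in $G(\frac12\ov{\B})$. Fix $N>0$ and $\eta \in (0,1/2)$, and let
\[
\Om = \{\eta<\Re w<1, \ 1<\Im w<3\}, \qquad k(w) = N(w-1-2i)^2,
\]
\[
u_j = \log F^K_D(z_j,v_j) + \tau\log\big(\mu(z_j)/t_j\big) + \Re k .
\]
We claim that for large $j$,
\begin{equation}\label{maxp}
\sup\nolimits_{\ov\Om} u_j \le \sup\nolimits_{\pa\Om} u_j + 1 .
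\end{equation}
Choose $w_1$ with $u_j(w_1) > \sup_{\ov\Om} u_j - 1/100$. We may assume that $w_1 \in \Om$. Let $G$ be a $\ka_0$-chart at $z_j(w_1)$, and let $\Om'$ be the component of $\{w \in \Om : z_j(w) \in G(\frac12\B)\}$ containing $w_1$. The maps $\zeta = G^{-1} \circ z_j$ and $X = e^k G'(\zeta)^{-1}v_j$ are holomorphic near $\ov{\Om'}$, so $|X(w_2)| \ge |X(w_1)|$ for some $w_2 \in \pa\Om'$. Since
\begin{equation}\label{ball}
F^K_{\B}(\zeta,X) \ge |X|\,(1-|\zeta|^2)^{-1/2},
\end{equation}
it follows from (\ref{met}) and the choice of $\tau$ that
\[
u_j(w_2) \ge u_j(w_1) - \tfrac{2}{100} - \tfrac12\log\big(1-|\zeta(w_2)|^2\big).
\]
As $\frac12\log\frac43 > \frac{3}{100}$, we cannot have $|\zeta(w_2)| = 1/2$. Hence $w_2 \in \pa\Om$, and (\ref{maxp}) follows.

Now $\Re k(w_0) = N/4$, while $\Re k \le N$ on the left side of $\Om$ and $\Re k \le 0$ on the other three sides. So (\ref{bounds}) and (\ref{maxp}) give
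\[
N/4 - 2A \le 2A + 1 + \max\{0, N+\tau\log\eta\}.
\]
Taking $N$ large and then $\eta$ small yields a contradiction.
\end{proof}

\section{Behaviour of the Kobayashi metric along the normal}

\no In this section $a(t)$ is either a positive constant or the function $(\log(1/t))^{-3/2}$, and
\[
\ka(t) = 20\,\ep(t) + a(t), \qquad I(t) = \int_t^{t_0} \ka(s)\,\frac{ds}{s},
\]
where $t_0$ is small. The objective is the following estimate.

\begin{thm}\label{growth}
There are absolute constants $\ka_1, C>0$ such that if
\begin{equation}\label{hyp}
\ka(t) \le \ka_1 \quad \text{and} \quad M\big(t,a(t)/10\big) < r(a(t)) \qquad \text{for all small } t,
\end{equation}
then $F^K_D(p_t,v) \gtrsim |v|\, t^{-1/2} e^{-CI(t)}$ for all small $t$ and all $v \in \C^n$.
\end{thm}

\no Assume (\ref{hyp}) for $t \le t_0$, with $\ka_1$ as small as the arguments below require. A \emph{chart at $p_t$} now means a $\ka(t)$-chart. Such charts exist, and by (\ref{hyp}) they map $\B$ into $U_{a(t)} \subset U_{\ka(t)}$. For small $t$, (\ref{doub}) holds with $\ka$ in place of $\ep$. Put
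\[
\sigma(t) = 2t\,F^K_D(p_t,\nu) \le 4 .
\]
The first task is to show that $\sigma$ is on average almost as large as it is on a half plane.

\begin{prop}\label{speed}
$\displaystyle \int_t^{t_0} \sigma(s)\,\frac{ds}{s} \ge \log\frac1t - CI(t) - O(1)$.
\end{prop}

\no Identify $\B$ with $\Sigma = \{(\xi,w) \in \C^{n-1}\times\C : P>0\}$ by means of
\[
\xi = \frac{{}'\zeta}{1-\zeta_n}, \qquad w = \frac{1+\zeta_n}{1-\zeta_n}, \qquad P = \Re w - |\xi|^2 = \frac{1-|\zeta|^2}{|1-\zeta_n|^2}.
\]
The origin corresponds to $o = (0,1)$. Write $\Sigma_N = \Sigma \cap \{|w| \le N\}$. For $y>0$,
\begin{equation}\label{sech}
\sech^2 d_\Sigma\big((\xi,w),(0,y)\big) = \frac{4yP}{|w+y|^2}.
\end{equation}
Let $K_1 = 10^6K$. Say that a chart $G$ at $p_t$ \emph{has height} $m>0$ if
\[
\delta \circ G \ge m\big(P - K_1\ka(t)\big) \qquad \text{on } \Sigma_{100}.
\]
Evaluation at $o$ shows that $m \le 2t$ in this case.

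\begin{lem}\label{step}
Suppose that a chart $G$ at $p_t$ has height $m$, and that $p_s = G(q)$ with $s<t$ and $d_\Sigma(o,q)=7$. Then some chart at $p_s$ has height $\big(1 - C\ka(t) - C\ka(s)\big)e^{-14}m$.
\end{lem}

\begin{proof}
Put $\ka = \ka(t)+\ka(s)$ and $m' = e^{-14}m$.

\medskip

\no \textbf{Step I:} There is an automorphism $A$ of $\Sigma$ with $A(o)=q$ such that
\begin{equation}\label{moved}
\delta \circ G \circ A \ge m'(P - C\ka) \qquad \text{on } \Sigma_{400}.
\end{equation}

\no Write $q = (\xi_q,w_q)$ and suppose first that $|w_q| \le 50$. The number $y = P(q)$ is at most $1/100$ by (\ref{sech}). It is at least $e^{-14}$, because $P \ge (1-|\zeta|)/(1+|\zeta|)$. Let
\[
A(\xi,w) = \big(\xi_q + \sqrt y\,\xi, \ w_q + y(w-1) + 2\sqrt y\,\langle \xi,\xi_q\rangle\big).
\]
Then $P \circ A = yP$ and $A(\Sigma_{400}) \subset \Sigma_{100}$, which gives (\ref{moved}).

Suppose next that $|w_q|>50$, and let $q_1 = (0,25)$. Within distance $\tanh^{-1}(1/12)$ of $q_1$ we have $P>21$ and $|w|<30$, and hence $\delta \circ G \ge 13m$. By (\ref{lip}) the images under $G$ of the complex geodesics centred at $q_1$ are $25\ka$-admissible. Corollary \ref{hopf} shows that
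\[
\delta \circ G \ge m\big(\sech^2 d_\Sigma(\cdot,q_1) - 25K\ka\big) \qquad \text{on } \Sigma .
\]
Let $y = \exp(2d_\Sigma(q,q_1))$. The triangle inequality gives $y \ge e^{14}/25>400$. Since $|w_q+25| \le \frac32|w_q+1|$, (\ref{sech}) gives $y \le e^{14}$. Choose $A$ with $A(o)=q$ and $A(0,y)=q_1$. On $\Sigma_{400}$ the right side of (\ref{sech}) is at least $P/y \ge e^{-14}P$, and (\ref{moved}) holds again.

\medskip

\no \textbf{Step II:} There is a chart $\tilde G$ at $p_s$ such that, with $\eta = C_1\ka$ for an absolute constant $C_1$,
\begin{equation}\label{changed}
\delta \circ \tilde G \ge m'(P - \eta/P) \qquad \text{on } \Sigma_{300}.
\end{equation}

\no Take any chart $\tilde G$ at $p_s$. The map $T = A^{-1}\circ G^{-1}\circ\tilde G$ sends $(1-e^{14}\ka)\B$ into $\B$ and fixes $0$, and its inverse sends $(1-\ka)\B$ into $\B$. Thus the singular values of $T'(0)$ are at least $1-\ka$. After precomposing $\tilde G$ with a unitary map, $T'(0)$ is positive Hermitian and lemma \ref{cartan} applies.

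On $\Sigma_{300}$ we have $2/301 \le |1-\zeta_n| \le 2$, so $P$ is comparable to $1-|\zeta|$ with absolute constants. Since (\ref{changed}) is trivial where $P^2 \le \eta$, assume that $P^2>\eta$. Then
\[
|T(\zeta)| \le |\zeta| + C\ka, \qquad |T(\zeta)-\zeta| \le C\ka/P^2 \le C/C_1 ,
\]
with $C$ independent of $C_1$. If $C_1$ is large, it follows that $T(\zeta) \in \Sigma_{400}$ and that
\[
P(T(\zeta)) \ge P - C\ka - CP\,|T(\zeta)-\zeta| \ge P - C\ka/P .
\]
Together with (\ref{moved}) this proves (\ref{changed}) for large $C_1$.

\medskip

\no \textbf{Step III:} For $|\xi|^2<100$ consider $f(\omega) = \tilde G(\xi, |\xi|^2+200\omega)$ on $\{\Re\omega>0\}$. By (\ref{lip}) and (\ref{sech}) it is $800\ka(s)$-admissible. Here $P = 200\Re\omega$, and the points with $|\omega|=1$ lie in $\Sigma_{300}$. So corollary \ref{half} applies with $200m'$ in place of $m$. Every point of $\Sigma_{100}$ is of the form $(\xi,|\xi|^2+200\omega)$ with $|\xi|^2<100$ and $|\omega| \le 1/2$. Hence on $\Sigma_{100}$,
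\[
\delta \circ \tilde G \ge m'\big((1-40\eta)P - 160000K\ka(s)\big) \ge (1-40\eta)\,m'\big(P - K_1\ka(s)\big),
\]
provided that $40\eta \le 1/2$.
\end{proof}

\no \textit{Proof of Proposition \ref{speed}:} A chart $G_0$ at $p_{t_0}$ has some height $m_0>0$, since $G_0(\B)$ is relatively compact in $D$. Suppose that a chart $G_k$ at $p_{t_k}$ has height $m_k$. The normal leaves every compact subset of $D$, so there is $t_{k+1}<t_k$ such that $p_{t_{k+1}} = G_k(q)$ with $d_\Sigma(o,q)=7$. Lemma \ref{step} provides $G_{k+1}$ and $m_{k+1}$. By (\ref{dist}),
\[
\int_{t_{k+1}}^{t_k}\sigma(s)\,\frac{ds}{s} \ge 2d_D(p_{t_k},p_{t_{k+1}}) \ge 14 - C\ka(t_k).
\]
As $\sigma \le 4$, this also shows that $t_{k+1} \le t_k/2$. For $t_{k+1} \le t \le t_k$, (\ref{doub}) therefore gives $\sum_{i \le k+1}\ka(t_i) \le CI(t)+O(1)$. The integral in the proposition is then at least $14k - CI(t) - O(1)$. On the other hand,
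\[
\log(1/t) \le \log(2/m_{k+1}) \le 14k + CI(t) + O(1),
\]
and the proposition follows. \qed

\medskip

\no \textit{Proof of Theorem \ref{growth}:} Fix a unit vector $v$; all constants will be independent of it. We use $x = \log(1/t)$ as the variable in $a$, $\ka$, $\sigma$ and $I$, and put $u(x) = \log F^K_D(p_t,v)$. Thus $0 \le u(x) \le x+1$. If $G$ is a chart at $p_t$ and $G+w\nu$ maps $\B$ into $D$, then (\ref{met}) gives
\begin{equation}\label{transl}
\log F^K_D(p_t+w\nu,v) \le \log|G'(0)^{-1}v| \le u(x) + 2\ka(x).
\end{equation}
Taking $w>0$ shows that
\begin{equation}\label{mono}
u(y) \le u(x) + 2\ka(x) \qquad \text{for large } y \le x .
\end{equation}

For $|\la| \le 1/2$ let $\omega = (1+\la)/(1-\la)$. Then $1/3 \le \Re\omega \le 3$ and $|\Im\omega| \le \frac43\Re\omega$. By (\ref{cone}) and (\ref{upper}), $d_D(p_t,t\omega\nu) \le 16$. If $G$ is a chart at $p_t$, the maps
\[
\zeta(\la) = G^{-1}(t\omega\nu), \qquad X(\la) = G'(\zeta(\la))^{-1}v
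\]
are therefore holomorphic, with $\zeta(0)=0$, $|\zeta'(0)| \ge \sigma(x)$ and $\log|X(0)| \ge u(x)$. Let $\mathcal A$ denote the average over $|\la|=1/2$. Then $\mathcal A\log|X| \ge u(x)$ and $\mathcal A|\zeta|^2 \ge \sigma^2/4$. So (\ref{met}), (\ref{ball}) and Jensen's inequality give
\[
\mathcal A \log F^K_D(t\omega\nu,v) \ge u(x) - \tfrac12\log(1-\sigma(x)^2/4) - C\ka(x).
\]
Put $t' = te^{-3a(x)}\Re\omega \in [t/4,3t]$ and $w = t\omega - t'$. Then $\Re w \ge \frac32 a(x)|\Im w|$, and the value of $a$ at $t'$ is at most $\frac32a(x)$ for small $t$. By (\ref{cone}) we may apply (\ref{transl}) at $p_{t'}$. With $Y = -\log\Re\omega$ the result is
\begin{equation}\label{mean}
\mathcal A\, u\big(x+3a(x)+Y\big) \ge u(x) - \tfrac12\log(1-\sigma(x)^2/4) - C\ka(x).
\end{equation}

Note that $|Y|<2$ and that $b = \mathcal AY$ equals $\log(4/3)$. By convexity,
\[
-\tfrac12\log(1-\sigma^2/4) \ge b/2 + (\sigma-1)/3 .
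\]
Fix a large $x_0$. For both choices of $a$ we have $\int_{x_0}^\infty y|a'(y)|\,dy<\infty$ and $xa(x) \le I(x)+O(1)$. Since $0 \le u(y) \le y+1$, a change of variable gives
\[
\int_{x_0}^x u\big(y+3a(y)+Y\big)\,dy \le \int_{x_0}^{x+Y}u(y)\,dy + 3I(x) + O(1).
\]
Integrating (\ref{mean}) over $[x_0,x]$ and using proposition \ref{speed}, we obtain
\[
\mathcal A\int_x^{x+Y}u(y)\,dy \ge \frac{bx}{2} - C_2I(x) - O(1)
\]
for an absolute constant $C_2$. Let $b_\pm = \mathcal A\max\{\pm Y,0\}$, so that $b = b_+-b_-$. By (\ref{mono}) the left side is at most $b_+u(x+2) - b_-u(x-2) + O(1)$. Hence $E(x) = u(x) - x/2 + C_2I(x)/b$ satisfies
\[
E(x+2) \ge (b_-/b_+)\,E(x-2) - O(1).
\]
Since $0 \le b_-/b_+<1$ and $E$ is bounded below on bounded intervals, $E$ is bounded below. \qed

\section{Behaviour of $h$ near $C^{2,\alpha}$ and $C^2$-smooth boundary points}

\no Suppose that $\pa D$ is $C^2$-smooth near $p^0$ and is not strongly pseudoconvex at $p^0$. Then there is a unit vector $v = ('v,0)$ such that the quadratic part of $\varphi(\la\,'v,0)$ is $\Re(\beta\la^2) + \ell|\la|^2$ with $\ell \le 0$. The disc $f(\la) = (\la\,'v, t+\beta\la^2)$ satisfies $\delta \circ f \ge t - o(|\la|^2)$, where the error is independent of $t$ and is $O(|\la|^{2+\alpha})$ in the $C^{2,\alpha}$ case. Thus, in the two cases respectively,
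\begin{equation}\label{weak}
F^K_D(p_t,v) = o(t^{-1/2}), \qquad F^K_D(p_t,v) = O\big(t^{-1/(2+\alpha)}\big) = O\big(t^{-1/2+\alpha/6}\big).
\end{equation}

\no \textit{Proof of Theorem \ref{A}:} Proposition 4 of \cite{NV} states that $h_D \to 0$ at a strongly pseudoconvex boundary point of any domain. So (i) implies (ii), which implies the remaining conditions.

Choose $c>0$ with $c<\ep_0$, $21c \le \ka_1$ and $21Cc<1/6$, where $\ka_1$ and $C$ are as in theorem \ref{growth}. Assume (iii), or (iv), or (v) together with the absence of discs. Take $a \equiv c\alpha$, so that $\ka(t) \le 21c\alpha$ for small $t$. By proposition \ref{loc}, (\ref{hyp}) holds. Theorem \ref{growth} gives $F^K_D(p_t,v) \gtrsim |v|\,t^{-1/2+21Cc\alpha}$. This is incompatible with (\ref{weak}), and (i) follows. \qed

\medskip

\no For theorem \ref{B} the function $a$ must satisfy the Dini condition too, and this calls for a rate in proposition \ref{loc}. Write $\Lambda = \log(1/t)$.

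\begin{lem}\label{rate}
If $\int_0^{t_0}\ep(t)\,dt/t<\infty$, then there is $c'>0$ such that $M(t,\Lambda^{-3/2}/10) \le \exp(-c'\Lambda^{2/5})$ for small $t$.
\end{lem}

\begin{proof}
By (\ref{doub}), $\ep(t) \to 0$. Proposition \ref{loc} shows that section 5 applies with any sufficiently small constant $a$. Since $\frac12\log\frac{16}{15}>\frac1{50}$, it follows from (\ref{mono}) and (\ref{mean}) that for small $s$,
\begin{equation}\label{contr}
F^K_D(p_s,v) \le e^{-1/50}F^K_D(p_{s'},v) \qquad \text{if } \sigma(s) \ge 1/2 \text{ and } s' \le s/4 .
\end{equation}
Proposition \ref{speed} and the bound $\sigma \le 4$ show that the integral of $\sigma\,ds/s$ over $S_t = [t,t^{1/100}]$ is at least $9\Lambda/10$ for small $t$. So $\sigma \ge 1/2$ on a subset of $S_t$ of logarithmic measure at least $\Lambda/10$.

\medskip

\no \textbf{Step I:} There are constants $C_3,c_3>0$ with the following property. If $t$ is small, $\Lambda^{-9/10} \le \vt \le 1/(2C_3)$, and $M(s,\vt/10)<r(1/10)$ for all $s \in S_t$, then $M(t,C_3\vt) \le t^{c_3}$.

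\medskip

\no The set where $20\,\ep(s) \ge \vt$ has logarithmic measure $O(\Lambda^{9/10})$. We can therefore choose $N \ge \Lambda/30$ points $s_i \in S_t$ with $s_{i+1} \ge 4s_i$, $\sigma(s_i) \ge 1/2$ and $20\,\ep(s_i)<\vt$. Let $G_i$ be a $\vt$-chart at $p_{s_i}$. By hypothesis $G_i(\B) \subset U_{1/10}$, and so
\[
\psi_i = G_{i+1}^{-1} \circ \big(G_i + (s_{i+1}-s_i)\nu\big) : (1-\vt)\B \to \B
\]
is well defined and fixes $0$. By (\ref{met}) and (\ref{contr}), the derivative of $\tilde\psi_i(\zeta) = \psi_i((1-\vt)\zeta)$ at $0$ has norm at most $\theta = e^{-1/50}$. The Schwarz--Pick lemma, applied to $\langle\tilde\psi_i(\la e),e'\rangle/\la$ for unit vectors $e,e'$, gives
\[
|\tilde\psi_i(\zeta)| \le |\zeta|\,\frac{|\zeta|+\theta}{1+\theta|\zeta|} \le |\zeta|\big(1 - c_1(1-|\zeta|)\big), \qquad c_1 = \frac{1-\theta}{2}.
\]
In terms of $Q(\zeta) = |\zeta|/(1-|\zeta|)$ this implies $Q \circ \tilde\psi_i \le (1-c_1/2)Q$. For a large absolute constant $C_3$ it follows that
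\[
Q(\psi_i(\zeta)) \le (1-c_1/4)\,Q(\zeta) \qquad \text{whenever } 1-|\zeta| \ge (C_3-2)\vt .
\]

Let $f$ be a disc in $D$ with $f(0)=p_t$, and let $|\la| \le 1-C_3\vt$. The map $f+(s_1-t)\nu$ sends $(1-\vt/10)\Delta$ into $D$, and hence sends $(1-2\vt)\Delta$ into $G_1(\B)$. By the Schwarz lemma $\zeta_1 = G_1^{-1}(f(\la)+(s_1-t)\nu)$ satisfies $1-|\zeta_1| \ge (C_3-2)\vt$; in particular $Q(\zeta_1) \le \Lambda$. Set $\zeta_{i+1} = \psi_i(\zeta_i)$, so that $G_i(\zeta_i) = f(\la)+(s_i-t)\nu$. Then
\[
|f(\la)-p_t| = |G_N(\zeta_N)-G_N(0)| \le |\zeta_N| \le \Lambda(1-c_1/4)^{N-1},
\]
which proves the assertion.

\medskip

\no \textbf{Step II:} Since $D \subset \B$, the three circles theorem gives
\begin{equation}\label{three}
M(s,\vt') \le M(s,\vt)^{\vt'/(2\vt)} \qquad \text{for } 0<\vt'<\vt \le 1/2 .
\end{equation}
By proposition \ref{loc}, Step I applies with $\vt = 1/(2C_3)$. Thus $M(s,1/2) \le s^{c_3}$ for all small $s$. By (\ref{three}),
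\[
M(s,\Lambda^{-9/10}/10) \le \exp\big(-c_3\Lambda^{1/10}/1000\big) \qquad \text{for } s \in S_t .
\]
So Step I applies again, now with $\vt = \Lambda^{-9/10}$, and $M(t,C_3\Lambda^{-9/10}) \le t^{c_3}$. One more use of (\ref{three}) completes the proof.
\end{proof}

\no \textit{Proof of Theorem \ref{B}:} Take $a(t) = \Lambda^{-3/2}$. Then $\ka(t) \to 0$ and $I(t)$ is bounded. Since $r(a) \gtrsim a$, lemma \ref{rate} shows that (\ref{hyp}) holds. Theorem \ref{growth} gives $F^K_D(p_t,v) \gtrsim |v|\,t^{-1/2}$, and (\ref{weak}) forces $p^0$ to be strongly pseudoconvex. If $D$ is biholomorphic to $\B$, then $\ep_D \equiv 0$ and the hypothesis is satisfied. \qed

\section{Applications and examples}

\no Theorem \ref{A} and (\ref{sq}) immediately give theorem 1.7 of \cite{Z2} without convexity, and with a gap that is independent of the dimension.

\begin{cor}
Let $D \subset \C^n$ be a bounded domain with $C^{2,\alpha}$-smooth boundary. If $s_D \ge 1-c\alpha/2$ outside a compact subset of $D$, then $D$ is strongly pseudoconvex.
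\end{cor}

\no Next, the ball in theorem \ref{B} may be replaced by other strongly pseudoconvex domains.

\begin{cor}
A bounded domain $D$ with $C^2$-smooth boundary that is biholomorphic to a bounded $C^{2,\alpha}$-smooth strongly pseudoconvex domain $\Om$, where $0<\alpha \le 1$, is strongly pseudoconvex.
\end{cor}

\begin{proof}
Let $f : \Om \to D$ be a biholomorphism. Then $D$ is pseudoconvex, and by \cite{DF} it carries a negative plurisubharmonic function comparable to $-\operatorname{dist}(\cdot,\pa D)^\eta$ for some $\eta>0$. The Hopf lemma on $\Om$ gives $\operatorname{dist}(z,\pa\Om) \lesssim \operatorname{dist}(f(z),\pa D)^\eta$. By \cite{NT} (see proposition 9 of \cite{NV}),
\[
\ep_\Om \le 1-\tanh(1/h_\Om) \lesssim \operatorname{dist}(\cdot,\pa\Om)^{\alpha/2}.
\]
Hence $\ep_D(p_t) \lesssim t^{\eta\alpha/2}$ at every boundary point of $D$, and theorem \ref{B} applies.
\end{proof}

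\no We end with the two examples announced in the introduction.

\begin{prop}
For $0<\alpha \le 1$ the domain $E = \{|z_1|^{2+\alpha} + |z_2|^2 + \cdots + |z_n|^2<1\}$ is $C^{2,\alpha}$-smooth and is not strongly pseudoconvex at $('0,1)$, while $\sup_E \ep_E<\alpha/8$.
\end{prop}

\begin{proof}
Only the last statement needs proof. Let $m = 1+\alpha/2$ and $z'' = (z_2,\ldots,z_n)$. Since $1-x \le 1-x^m \le m(1-x)$ on $[0,1]$,
\[
\B \subset E \subset \{|z''|^2<m(1-|z_1|^2)\} \subset \sqrt m\,\B .
\]
Every point of $E$ is carried by an automorphism of $E$ to a point $(b,0)$. The map
\[
\Psi(z) = \big(z_1-b, \ \sqrt{1-|b|^2}\,z''\big)\big/(1-\ov b z_1)
\]
sends $(b,0)$ to $0$ and preserves $|z''|^2/(1-|z_1|^2)$. So $\B \subset \Psi(E) \subset \sqrt m\,\B$, and $\tanh(1/h_E) \ge s_E \ge m^{-1/2}$ everywhere. Thus $\ep_E \le (m-1)/(\sqrt m+1)^2<\alpha/8$.
\end{proof}

\begin{prop}
For each $R>0$ there is a bounded pseudoconvex domain $D \subset \C^2$, whose boundary is a real hyperplane near a point $p^0$, such that $\ep_D(p_t) \le e^{-2R}$ for all small $t$.
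\end{prop}

\begin{proof}
For $0<\beta<1$ let
\[
D = \{z \in \C^2 : \Re z_2>0, \ |z_2|<1, \ |z_1|^2<\cos(\beta\arg z_2)\}.
\]
Near $p^0=0$ this is the half space $\Re z_2>0$. The map $z \mapsto \big(z_1(z_2/t)^{\beta/2}, (z_2/t)^\beta\big)$ sends $p_t$ to $o$ and takes $D$ biholomorphically onto the convex domain
\[
D' = \Sigma \cap \{|\arg w|<\beta\pi/2, \ |w|<t^{-\beta}\}.
\]
If $\beta$ is close to $1$ and $t$ is small, then $B_{D'}(o,R) \subset B_\Sigma(o,R) \subset D'$. The middle set is biholomorphic to the ball, so $h_D(p_t) \le 1/R$.
\end{proof}

\end{document}
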